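# A short proof of the characterization of the individual maximum and anti-maximum principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an operator on a Banach lattice such that the domain of some power $A^n$ lies in a principal ideal $E_u$. Arora and Glück proved that, under a spectral condition, the individual maximum and anti-maximum principles hold together exactly when the domain of $A$ itself lies in $E_u$. We give a short, self-contained proof of their full theorem. The main implication follows from one observation. Modulo an ideal containing $\operatorname{dom}A^{k+1}$, a product of $k$ resolvents does not depend on the points at which they are taken. The two principles make its value at a positive vector both positive and negative, hence zero modulo the ideal.

## 1. The theorem

Let $E$ be a complex Banach lattice with positive cone $E_+$. We write $f>0$ if $f\ge0$ and $f\neq0$. For real vectors, $x\succeq y$ (or $y\preceq x$) means that $x\ge cy$ for some $c>0$. A functional $\varphi\in E'$ is *strictly positive* if $\varphi(f)>0$ for all $f>0$.

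An *ideal* is a vector subspace $I$, not necessarily closed, such that $|x|\le|y|$ and $y\in I$ imply $x\in I$. For $u\in E_+$, the principal ideal and its gauge norm are
$$
E_u=\{x\in E: |x|\le cu\text{ for some }c>0\},\qquad \|x\|_u=\inf\{c>0:|x|\le cu\}.
$$
This is a Banach space continuously embedded in $E$ [5, §II.7]. The vector $u$ is a *quasi-interior point* if $E_u$ is dense in $E$.

An operator $A$ is *real* if its domain is spanned by real vectors and $A$ maps real vectors to real vectors. For $\lambda$ in the resolvent set $\rho(A)$, put $R_\lambda=(\lambda-A)^{-1}$. If $A$ and $\lambda$ are real, so is $R_\lambda$.

**Theorem** (Arora and Glück [1, Theorem 1.2]). *Let $A$ be a closed, densely defined, real operator on $E$. Let $\lambda_0\in\mathbb R$ be an isolated spectral value of $A$ and a pole of the resolvent. Let $u\in E_+$ be a quasi-interior point, and assume that $\operatorname{dom}A^n\subseteq E_u$ for some integer $n\ge0$. Consider the spectral condition*

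> **(S)** *The eigenspace $\ker(\lambda_0-A)$ is spanned by a single vector $v\succeq u$, and $\ker(\lambda_0-A')$ contains a strictly positive functional $\varphi$.*

*The following assertions are equivalent.*

**(i)** *For every $f>0$, we have $R_\mu f\preceq-u$ and $R_\lambda f\succeq u$ for all $\mu<\lambda_0<\lambda$ sufficiently close to $\lambda_0$.*

**(ii)** *Condition* (S) *holds, and for every $f\ge0$ we have $R_\mu f\le0\le R_\lambda f$ for all $\mu<\lambda_0<\lambda$ sufficiently close to $\lambda_0$.*

**(iii)** *Condition* (S) *holds, and $\operatorname{dom}A\subseteq E_u$.*

*In* (i) *and* (ii)*, the neighbourhood of $\lambda_0$ may depend on $f$.*

## 2. Earlier proofs and what is new

The implication (iii) ⇒ (i) is due to Daners, Glück and Kennedy [4, Corollary 3.3 and Theorem 4.4]. The implication (i) ⇒ (ii) is due to Daners and Glück [3, Theorem 4.1], who prove it even without a domination assumption. Both are quoted in [1].

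The contribution of [1] is (ii) ⇒ (iii), for which two proofs are given. Both begin with a finite expansion of the resolvent at several points [1, Lemma 3.1]. Both then use a theorem that transfers one-sided estimates across $\lambda_0$ [1, Theorem 3.3]. That theorem is proved by a recursion in which multiples of the eigenvector are added to restore positivity. The first proof finishes with a Baire category argument for operator ranges [1, Section 2]. The second finishes with another recursion and another use of the expansion.

The lecture notes of Arora, Glück and Mui [2] return to the subject. They treat sufficiency in Theorem 7.3.6, necessity under the uniform principles in Theorem 6.4.4, and stronger necessary conditions in Chapter 9. I have seen only excerpts of these notes, so the detailed comparison here is with [1].

**What is new** is the proof of (ii) ⇒ (iii) by the lemma in Section 3. It lowers the exponent in $\operatorname{dom}A^n\subseteq E_u$ one step at a time, using the resolvent identity and one inequality. It needs no resolvent expansion, transfer theorem, eigenvector or operator range. The one idea it keeps from [1] is to choose resolvent points successively so that a given vector stays positive.

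We also prove the other two implications directly, by streamlining known arguments. Convergence in the graph norm is used as in [4]. The leading Laurent coefficient and the proofs that $v\succeq u$ and that $\varphi$ is strictly positive follow [3]. For simplicity of the eigenvalue, we use the classical Perron–Frobenius device of subtracting the largest possible multiple of a positive eigenvector. This replaces the sublattice argument and the one-dimensionality criterion used in [3]. The characterization of strongly positive spectral projections in [4] is not needed.

No result of [1]–[4] is used below. Beyond elementary facts about resolvents and Banach lattices, we need only the closed graph theorem, once.

## 3. Lowering the exponent

Recall the resolvent identity
$$
R_\lambda-R_\mu=(\mu-\lambda)R_\lambda R_\mu .
$$
Recall also that each resolvent maps $\operatorname{dom}A^{k-1}$ onto $\operatorname{dom}A^k$. Thus every product of $k$ resolvents has range $\operatorname{dom}A^k$.

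**Lemma.** *Let $A$ be a closed operator on $E$ with the following property:*
$$
\text{for every } f\ge0 \text{ there are }\lambda,\mu\in\rho(A)\text{ such that } R_\mu f\le0\le R_\lambda f. \tag{$*$}
$$
*If an ideal $I$ contains $\operatorname{dom}A^n$ for some $n\ge0$, then it contains $\operatorname{dom}A$.*

*Proof.* It suffices to show, for $k\ge1$, that $\operatorname{dom}A^{k+1}\subseteq I$ implies $\operatorname{dom}A^k\subseteq I$.

By the resolvent identity, changing one factor in a product of $k$ resolvents changes that product by a scalar multiple of a product of $k+1$ resolvents. Changing the factors one at a time, we obtain
$$
(S-T)E\subseteq\operatorname{dom}A^{k+1}\subseteq I
\quad\text{for any two products $S,T$ of $k$ resolvents.} \tag{1}
$$

Fix $\nu\in\rho(A)$, and let $f\ge0$. Applying $(*)$ successively $k-1$ times gives a product $U$ of $k-1$ resolvents with $Uf\ge0$. (If $k=1$, then $U$ is the identity.) Now choose $\lambda,\mu$ as in $(*)$ for the vector $Uf$. Then
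$$
0\le R_\lambda Uf\le R_\lambda Uf-R_\mu Uf .
$$
The right-hand side lies in $I$ by (1), so $R_\lambda Uf\in I$. By (1) again, $R_\nu^kf\in I$. Since $\nu$ does not depend on $f$ and $E_+$ spans $E$, we conclude that $\operatorname{dom}A^k=R_\nu^kE\subseteq I$. ∎

## 4. Proof of the theorem

### (ii) ⇒ (iii)

Apply the lemma with $I=E_u$. ∎

### Notation for the other two implications

Replacing $A$ by $A-\lambda_0$ does not change the domains of its powers, so we may assume that $\lambda_0=0$. Since $A$ has a spectral value, $E\ne\{0\}$, and therefore $u>0$.

Let $m\ge1$ be the order of the pole. Then the operator norm limit
$$
Q:=\lim_{\lambda\to0}\lambda^mR_\lambda
$$
exists and is non-zero. For every $f\in E$,
$$
A(\lambda^mR_\lambda f)=\lambda^{m+1}R_\lambda f-\lambda^mf\longrightarrow0\qquad(\lambda\to0).
$$
Since $A$ is closed and commutes with $R_\lambda$ on $\operatorname{dom}A$, it follows that
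$$
QE\subseteq\ker A,\qquad QA=0\text{ on }\operatorname{dom}A,\qquad \lambda^mR_\lambda f\to Qf\text{ in the graph norm of }A. \tag{2}
$$
Also, applying any $\varphi\in\ker A'$ to $f=\lambda R_\lambda f-AR_\lambda f$ gives
$$
\varphi(f)=\lambda\,\varphi(R_\lambda f)\qquad(f\in E,\ \lambda\in\rho(A)). \tag{3}
$$

### (iii) ⇒ (i)

Take $v$ and $\varphi$ as in (S), normalized so that $\varphi(v)=1$, and choose $c>0$ with $v\ge cu$. By (2), each $Qf$ is a multiple of $v$. Hence, by (3),
$$
Qf=\varphi(Qf)\,v=\lim_{\lambda\to0}\lambda^{m-1}\varphi(f)\,v .
$$
As $Q\ne0$, this forces $m=1$ and $Qf=\varphi(f)v$.

Both $\operatorname{dom}A$, with the graph norm, and $E_u$ are Banach spaces continuously embedded in $E$. By the closed graph theorem, the inclusion $\operatorname{dom}A\subseteq E_u$ is therefore continuous. So (2) gives
$$
\|\lambda R_\lambda f-\varphi(f)v\|_u\longrightarrow0\qquad(\lambda\to0).
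$$
Let $f>0$, and put $\delta=c\varphi(f)/2>0$. For all real $\lambda\neq0$ sufficiently close to $0$, the real vector $\lambda R_\lambda f$ satisfies
$$
\lambda R_\lambda f\ge\varphi(f)v-\delta u\ge\delta u .
$$
Dividing by $\lambda$ gives the two inequalities in (i), according to the sign of $\lambda$. ∎

### (i) ⇒ (ii)

The inequalities in (ii) are immediate from (i), so we only have to prove (S).

*The eigenvector.* Letting $\lambda\downarrow0$ in the definition of $Q$ shows that $Q$ is positive. Put $v=Qu\in\ker A$. If $v=0$, then $Q$ vanishes on the order interval $[0,u]$, hence on its dense span $E_u$. This contradicts $Q\neq0$, so $v>0$.

For $w\in\ker A$ we have $w=\lambda R_\lambda w$. Thus (i) shows that
$$
0<w\in\ker A\quad\Longrightarrow\quad w\succeq u. \tag{4}
$$
In particular, $v\succeq u$. Since $\ker A\subseteq\operatorname{dom}A^n\subseteq E_u$, we also have $u\succeq v$.

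*Simplicity.* Let $w\in\ker A$ be real. Since $w\in E_u$ and $v\succeq u$, there is $C>0$ with $|w|\le Cv$. The closed set $\{t\in\mathbb R:w\ge tv\}$ contains $-C$ and is bounded above by $C$, so it has a largest element $t_0$. If $w-t_0v\ne0$, then (4) gives $w-t_0v\succeq u\succeq v$, contradicting the maximality of $t_0$. Hence $w=t_0v$. As $A$ is real, $\ker A=\mathbb Cv$.

*The functional.* By (2), we can now write $Qf=\varphi(f)v$, where $\varphi\in E'$ is positive and $\varphi(u)=1$. Since $QA=0$, we have $\varphi\in\ker A'$. Given $f>0$, use (i) to choose $\lambda>0$ and $c>0$ with $R_\lambda f\ge cu$. By (3),
$$
\varphi(f)=\lambda\,\varphi(R_\lambda f)\ge\lambda c>0 .
$$
So $\varphi$ is strictly positive. This proves (S) and completes the proof of the theorem. ∎

## 5. Two by-products

1. The sign of the factor $\mu-\lambda$ in the resolvent identity plays no role in the lemma. Consequently, (i)–(iii) are also equivalent to "(S) and $(*)$". For each $f\ge0$, one resolvent point for each sign suffices, and these points may lie anywhere in $\rho(A)$.

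2. The lemma requires no pole, spectral condition or quasi-interior point. It says that, for any closed operator satisfying $(*)$, the spaces $\operatorname{dom}A,\operatorname{dom}A^2,\dots$ all generate the same ideal.
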